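\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\title{Extremes of Gaussian and chi fields on manifolds:\\
a short proof by locating the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
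\maketitle

\begin{abstract}
\noindent Qiao found the excursion asymptotics of a locally stationary Gaussian
field on a compact manifold of positive reach, and the Gumbel limit of its
maximum under rescaling. We derive both from one asymptotic identity for the
law of the maximum, obtained by averaging over the position of the maximizer.
The proof uses no partition of the manifold, double sum, discretization or
normal comparison inequality, and it does not assume Pickands' theorem. The
Gumbel limit is obtained under Berman's condition, which is weaker than the
original decay assumption. We also make explicit a non-degeneracy condition
without which the original statement is false.
\end{abstract}

\section{Introduction}

This paper gives a short solution of two problems treated by Qiao \cite{Qiao}.

\smallskip\noindent
(i) For a locally stationary Gaussian field $X$ on a compact submanifold $\M$ of
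$\R^n$, find the asymptotics of $\P(\sup_{\M}X>u)$ as $u\to\infty$.

\smallskip\noindent
(ii) For fields $Z_h$ on products $\M_h=\M_{h,1}\times\M_{h,2}$, locally
stationary after the first factor is enlarged by $1/h$, find $a_h,\beta_h$ such
that
\begin{equation}\label{gumbel}
\lim_{h\to0}\P\Big(a_h\Big(\sup_{\M_h}Z_h-\beta_h\Big)\le z\Big)=e^{-e^{-z}},
\qquad z\in\R .
\end{equation}
Choosing a sphere as the second factor turns both into statements about
$\chi$-fields.

For problem (i), the Euclidean theory is due to Pickands \cite{Pickands} and
Piterbarg \cite{Pit96}. Smooth manifolds are treated by Mikhaleva and Piterbarg
\cite{MP}, Cheng \cite{Cheng} and Piterbarg \cite{Pit21}. These works rest on
the double sum method, as does the recent account \cite{Survey}. Qiao \cite{Qiao}
handles manifolds of positive reach by applying Theorem~7.1 of \cite{Pit96} on
Voronoi cells and estimating a further double sum over the cells.

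For problem (ii), the closest works are Qiao and Polonik \cite{QP} and
\cite{Qiao}. The proof in \cite{Qiao} needs the solution of (i) uniformly over
the cells, together with a second version of it for grids. It then removes
corridors between the cells, passes to a grid whose mesh is tuned to the decay
of correlations, and applies Berman's comparison inequality.

We treat the two problems at once. Let $\xi=u(\sup X-u)$, and let $\lambda$ be
the expression that Pickands' theory predicts for $\P(\sup X>u)$. We show that
\begin{equation}\label{key}
\P(\xi>z)=\lambda\,\big\{\E\, e^{-(z\vee\xi)}+o(1)\big\}.
\end{equation}
In problem (i), $\lambda\to0$ and \eqref{key} gives $\P(\xi>0)\sim\lambda$. In
problem (ii), $\lambda\to1$ and \eqref{key} becomes the equation $F'=e^{-z}F$ for
the limiting distribution function. To prove \eqref{key}, we compute the
probability that $\xi>z$ and the maximizer lies in a small box around $t$, and
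integrate over $t$. There is only one maximizer, so no overcounting has to be
corrected. The peak near $t$ supplies the Pickands constant. The rest of the
field, which the peak has to exceed, supplies the factor $\E e^{-(z\vee\xi)}$.

The ingredients have the following origins. Conditioning on the value at one
point is Pickands' device. Replacing Bonferroni bounds by an exact average over
positions underlies Berman's sojourn method \cite{Berman92} and the method of
Siegmund and Yakir \cite{SY}; Dieker and Yakir \cite{DY} point out that the
latter gives Gaussian tail asymptotics. Our Lemma~\ref{lem:H} is a continuous
analogue of Proposition~4 of \cite{DY} and uses their shift identity. It is
implicit in the moving maxima representation of \cite{KSH}; see also
\cite{Hashorva}. For smooth fields, Aza\"is and Wschebor \cite{AW} express the
density of the maximum by conditioning at the maximizer. Comparing a field
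conditioned on a high point with the unconditioned field is the Chen--Stein
idea, used by Holst and Janson \cite{HJ} for Gaussian sequences and by Beliaev
and Hegde \cite{BH} for the Bargmann--Fock field. Our contribution is to combine
these ideas into \eqref{key}, which we have not found in the literature.

Sections~\ref{sec:un} and~\ref{sec:re} state the unscaled and rescaled results.
Remark~\ref{rem:compare} compares our hypotheses with those of \cite{Qiao},
where one necessary condition is left unstated. Section~\ref{sec:proofs}
contains the proofs. Section~\ref{sec:app} deals with boundaries and gives two
counterexamples.

\section{Unscaled Gaussian and $\chi$ fields: excursion probabilities}
\label{sec:un}

For $i=1,\dots,k$, fix $\alpha_i\in(0,2]$ and integers $0\le r_i\le e_i$. Put
$n=\sum e_i$ and $r=\sum r_i$, and assume $r\ge1$. A vector $x$ is split into
blocks $x_{(i)}$, of lengths $e_i$ if $x\in\R^n$ and of lengths $r_i$ if
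$x\in\R^r$. With $\|\cdot\|$ the Euclidean norm, write
\[
|x|=\sum_{i}\|x_{(i)}\|^{\alpha_i},\qquad
\|x\|_*=\max_i\|x_{(i)}\|,\qquad
\kappa=\sum_i\frac{2r_i}{\alpha_i},\qquad
\Psi(u)=\frac{e^{-u^2/2}}{u\sqrt{2\pi}} .
\]
Let $W$ be the continuous Gaussian field on $\R^r$ with $W(0)=0$,
$\E W(v)=-|v|$ and $\Var(W(v)-W(v'))=2|v-v'|$. Its Pickands constant is
\[
H=\lim_{\ell\to\infty}\ell^{-r}\,\E\exp\Big(\sup_{[0,\ell]^r}W\Big)\in(0,\infty).
\]
For a single block of length $m$ and exponent $\alpha$ we write $H_{m,\alpha}$.

\begin{definition}
A centered Gaussian field on $\M\subset\R^n$ with covariance $\varrho$ is
\emph{locally stationary} with invertible matrices $D_t$ if, for each $t\in\M$,
\begin{equation}\label{ls}
1-\varrho(s,s')=|D_t(s-s')|\,(1+o(1))\qquad\text{as } s,s'\to t\text{ in }\M .
\end{equation}
\end{definition}

Such a field has unit variance. The fields below have continuous versions by
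Kolmogorov's criterion, and we always use those versions.

The \emph{reach} of a closed set is the supremum of the numbers $\Delta$ such
that every point within distance $\Delta$ of the set has a unique nearest point
in it \cite{Federer}. Submanifolds are $C^1$. They have no boundary until
Section~\ref{sec:bdry}, which extends the results to fixed factors with
boundary. We write $\HH_d$ for $d$-dimensional volume. A compact submanifold of
dimension $0$ is a finite set, with $\HH_0$ the counting measure.

\begin{itemize}
\item[(A1)] $\M=\M_1\times\dots\times\M_k$, where $\M_i\subset\R^{e_i}$ is a
nonempty compact $r_i$-dimensional submanifold of positive reach.
\item[(A2)] $X$ is locally stationary on $\M$, and $D_t$ is block diagonal and
continuous in $t$.
\end{itemize}
Let $P_t$ be a block diagonal $n\times r$ matrix whose columns are an
orthonormal basis of the tangent space at $t$, and put
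\[
J(t)=\det\big(P_t^TD_t^TD_tP_t\big)^{1/2}.
\]
By the Cauchy--Binet formula, this is the integrand in Theorem~2.1 of
\cite{Qiao}.

\begin{theorem}\label{thm:tail}
Assume (A1), (A2), and $\varrho(s,t)<1$ for $s\ne t$. Then
\[
\P\Big(\sup_{\M}X>u\Big)\sim H\,u^{\kappa}\,\Psi(u)\int_{\M}J\,d\HH_r,
\qquad u\to\infty .
\]
\end{theorem}

Now let $\mathbf X$ be a centered Gaussian field with values in $\R^p$,
$p\ge1$, on an $m$-dimensional submanifold $\mathcal L$. Then
$\sup_{\mathcal L}\|\mathbf X\|$ is the supremum of
$Y(s,v)=v^T\mathbf X(s)$ over $\mathcal L\times\mathbb S^{p-1}$. We say that $Y$
is of \emph{$\chi$-type} if it is locally stationary with exponents
$(\alpha,2)$ and matrices $\diag(B_t,I_p/\sqrt2)$. In that case, with $P_s$ an
orthonormal tangent frame of $\mathcal L$ and $t=(s,v)$, put
\[
I(Y)=\int_{\mathcal L\times\mathbb S^{p-1}}
\det\big(P_s^TB_t^TB_tP_s\big)^{1/2}\,d\HH_{m+p-1}(t).
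\]

\begin{corollary}\label{cor:tail}
If $Y$ is of $\chi$-type and satisfies the hypotheses of
Theorem~\ref{thm:tail}, then
\[
\P\Big(\sup_{\mathcal L}\|\mathbf X\|>u\Big)\sim
(2\pi)^{-(p-1)/2}H_{m,\alpha}\,I(Y)\,u^{2m/\alpha+p-1}\,\Psi(u).
\]
\end{corollary}

\section{Rescaled Gaussian and $\chi$ fields: the Gumbel limit}\label{sec:re}

Take $k=2$ and $r_1\ge1$. For $0<h\le h_0<1$, let $Z_h$ be a centered Gaussian
field on $\M_h=\M_{h,1}\times\M_{h,2}$. Define
$\bar Z_h(t)=Z_h(ht_{(1)},t_{(2)})$ on
$\bar\M_h=h^{-1}\M_{h,1}\times\M_{h,2}$, and let $\varrho_h$ be its covariance.
Put
\[
Q(x)=\sup\big\{|\varrho_h(s,t)|:\ h\le h_0,\ s,t\in\bar\M_h,\
\|s_{(1)}-t_{(1)}\|>x\big\}.
\]
\begin{itemize}
\item[(B1)] Each $\M_h$ satisfies (A1). Uniformly in $h$, the reaches of its
factors are bounded away from $0$, and their volumes are bounded away from $0$
and $\infty$.
\item[(B2)] Each $\bar Z_h$ satisfies (A2) with matrices $D_{t,h}$. The $o(1)$ in
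\eqref{ls} is uniform in $t$ and $h$, and $D_{t,h}$ and $D_{t,h}^{-1}$ are
uniformly bounded.
\item[(B3)] $Q(x)<1$ for every $x>0$.
\item[(B4)] $Q(x)\log x\to0$ as $x\to\infty$.
\item[(B5)] For every $x>0$, \
$\sup\{\varrho_h(s,t): h\le h_0,\ s_{(1)}=t_{(1)},\ \|s_{(2)}-t_{(2)}\|>x\}<1$.
\end{itemize}
Let $J_h$ be the function $J$ of $\bar Z_h$. We also regard it as a function on
$\M_h$, through the rescaling.

\begin{theorem}\label{thm:gumbel}
Assume (B1)--(B5), and let $I_h=\int_{\M_h}J_h\,d\HH_r$. Then \eqref{gumbel}
holds with
\[
a_h=\sqrt{2r_1\log(1/h)},\qquad
\beta_h=a_h+\frac1{a_h}\log\frac{a_h^{\kappa-1}HI_h}{\sqrt{2\pi}} .
\]
\end{theorem}

\begin{remark}\label{rem:compare}
This is Theorem~3.1 of \cite{Qiao}, with the following differences.
\begin{itemize}
\item[a.] Expanding the logarithm gives the centering printed there. The
integrand of $I_h$ is printed with minors of order $r_1$, but the proof and the
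corollary in \cite{Qiao} use order $r$, which gives $J_h$.
\item[b.] Assumption (B4) of \cite{Qiao} requires
$Q(x)(\log x)^{\kappa}\to0$, with a regular majorant. Since $\kappa\ge1$, it
implies our (B4), which is Berman's condition \cite{Berman64}.
\item[c.] Condition (B5) is not listed in \cite{Qiao}. It is used tacitly in
Lemma~4.2 there, where the unscaled theorem, which requires $\varrho<1$ off the
diagonal, is applied uniformly in $h$. The theorem is false without it
(Section~\ref{sec:ex}). It is void when $\M_{h,2}$ is a point, and it is
automatic for $\chi$-fields.
\end{itemize}
\end{remark}

\begin{corollary}\label{cor:gumbel}
Let $Z_h(s,v)=v^T\mathbf X_h(s)$ on $\mathcal L_h\times\mathbb S^{p-1}$, with
$\dim\mathcal L_h=m$. Suppose that (B1)--(B4) hold and that $\bar Z_h$ is of
$\chi$-type. Then $\sup_{\mathcal L_h}\|\mathbf X_h\|$ satisfies \eqref{gumbel}
with
\[
a_h=\sqrt{2m\log(1/h)},\qquad
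\beta_h=a_h+\frac1{a_h}\log
\frac{a_h^{2m/\alpha+p-2}\,H_{m,\alpha}\,h^mI(\bar Z_h)}{(2\pi)^{p/2}} .
\]
\end{corollary}

\section{Proofs}\label{sec:proofs}

\subsection{Geometric and Gaussian preliminaries}

Besides the elements of weak convergence, we use four standard facts.

\begin{itemize}
\item[(T1)] \emph{Local graphs} (\cite{LW}, together with Theorem~1 of
\cite{BLW} and Theorem~4.18 of \cite{Federer}). Let $N$ be a compact
$d$-dimensional submanifold of reach at least $\Delta$, and let $P$ be an
orthonormal tangent frame at $x\in N$. There is a $C^1$ map $f$ from
$\{v\in\R^d:\|v\|\le\Delta/2\}$ to the normal space at $x$, with $f(0)=0$ and
$\|df(v)\|\le C\|v\|/\Delta$ for an absolute constant $C$, such that
$v\mapsto x+Pv+f(v)$ maps into $N$ and covers all points of $N$ within
$\Delta/2$ of $x$.

\item[(T2)] \emph{Dudley's bound and Gaussian concentration}
(\cite{BLM}, Corollary~13.2 and Theorems~5.5 and~5.8). Let $G$ be a continuous
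Gaussian field on a subset $T$ of $\R^n$ or $\R^r$ of diameter at most $b$, with
$\Var(G(s)-G(s'))\le b|s-s'|$. Then, for $\theta>0$,
\[
\log\E\sup_T e^{\theta G}\le
\theta C+\theta\sup_T\E G+\tfrac12\theta^2\sup_T\Var G,
\]
where $C$ depends only on $b$, the dimensions and the $\alpha_i$.

\item[(T3)] \emph{Uniqueness of the maximizer} (\cite{KP}, Lemma~2.6). If $G$ is
a continuous Gaussian field on a $\sigma$-compact metric space and
$\Var(G(s)-G(s'))>0$ for $s\neq s'$, then almost surely $G$ attains its supremum
at no more than one point.

\item[(T4)] \emph{Cameron--Martin formula.} If a variable $G$ and a field $Y$
are jointly Gaussian, then under the probability with density $e^G/\E e^G$ the
field $Y$ has the law of $Y+\Cov(G,Y)$.
\end{itemize}

\begin{lemma}\label{lem:cube}
Let $\sqrt\gamma$ be a pseudometric on a subset $S$ of $\R^n$ or $\R^r$, with
$\gamma(s,s')\le b|s-s'|$, and let $t\in S$. Let $V$ be a continuous Gaussian
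field on $S$ with
\[
V(t)=0,\qquad \E V(s)=-\gamma(s,t),\qquad \Var(V(s)-V(s'))\le2\gamma(s,s').
\]
Then for every unit cube $T$,
\[
\E\sup_{S\cap T}e^{V/2}\le C e^{-\mu/8},\qquad
\mu=\inf_{s\in S\cap T}\gamma(s,t),
\]
where $C$ depends only on $b$, the dimensions and the $\alpha_i$.
\end{lemma}

\begin{proof}
On $S\cap T$ we have $\E V\le-\mu$. The triangle inequality gives
$\Var V\le2(\sqrt\mu+C)^2\le3\mu+C'$. Apply (T2) with $\theta=1/2$.
\end{proof}

\begin{lemma}\label{lem:H}
Almost surely $W(v)\to-\infty$ as $\|v\|\to\infty$, and $W$ has a unique
maximizer $\sigma$. For every bounded Borel set $\Omega\subset\R^r$,
\begin{equation}\label{H}
\E\big[e^{\sup W};\,\sigma\in\Omega\big]=H\vol(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cube}, the sum of $\sup_Te^{W/2}$ over all lattice cubes $T$
has finite mean. With (T3), this proves the first assertion.

For a closed cube $\Gamma$, let $\sigma_\Gamma$ be the maximizer of $W$ on
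$\Gamma$, and put
$\nu(\Gamma)=\E[e^{\sup_\Gamma W};\sigma_\Gamma\in\Omega]$. We have
$\E e^{W(a)}=1$, and by (T4) the field $W(a+\cdot)-W(a)$ has the law of $W$
under the density $e^{W(a)}$. Hence
$\E[e^{\sup_\Gamma W};\sigma_\Gamma\in a+\Omega]=\nu(\Gamma-a)$. Integrating
over $a$ gives
\[
\vol(\Omega)\,\E e^{\sup_\Gamma W}=\int_{\R^r}\nu(\Gamma-a)\,da .
\]
The integrand is at most $\E e^{\sup_\Omega W}<\infty$ and vanishes unless
$a\in\Gamma-\Omega$. By dominated convergence, it tends to the left side of
\eqref{H} as the distance from $a$ to $\R^r\setminus\Gamma$ tends to infinity.
Take $\Gamma=[0,\ell]^r$, divide by $\ell^r$ and let $\ell\to\infty$.
\end{proof}

\subsection{An identity for the law of the maximum}

\begin{proposition}\label{prop}
Consider a sequence of levels $u\to\infty$ and of fields $X$ on sets $\M$
satisfying (A1) and (A2), with the index of the sequence suppressed. Assume that,
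uniformly along the sequence and in $t\in\M$:
\begin{itemize}
\item[(C1)] the reaches of the $\M_i$ are bounded away from $0$;
\item[(C2)] \eqref{ls} holds, and $D_t$ and $D_t^{-1}$ are bounded;
\item[(C3)] for each $x>0$, $\varrho(s,t)$ is bounded away from $1$ on
$\|s-t\|>x$;
\item[(C4)] there is a set $N_t\subset\M$, covered by $e^{o(u^2)}$ unit balls,
such that $\varrho(s,s')=o(u^{-2})$ uniformly over $s\in\M$ with $\|s-t\|\le1$
and $s'\in\M\setminus N_t$.
\end{itemize}
Put $\xi=u(\sup_\M X-u)$ and $\lambda=Hu^\kappa\Psi(u)\int_\M J\,d\HH_r$. Then
\eqref{key} holds for every $z\in\R$.
\end{proposition}

\begin{proof}
Fix $z$. The constants $c,C>0$ and all error terms are uniform in $t$, and
$\sup\emptyset=-\infty$.

\medskip\noindent\emph{Step 1: change of scale.}
Multiply the $i$th block of coordinates by $u^{2/\alpha_i}$. Let $S$ be the
image of $\M$, and carry $X,\varrho,D_t,J,N_t$ over to $S$. This dilation
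multiplies $|\cdot|$ by $u^2$ and $\HH_r$ by $u^\kappa$. It commutes with $D_t$
and preserves tangent spaces. Thus $\lambda=H\Psi(u)\int_SJ\,d\HH_r$, with
$c\le J\le C$, and $N_t$ meets only $e^{o(u^2)}$ cubes of any unit lattice. By
(C2) and (C3), the function $\gamma=u^2(1-\varrho)$ satisfies
\begin{align}
&c\min(|s-s'|,u^2)\le\gamma(s,s')\le C|s-s'|
&&\text{for all }s,s'\in S,\label{global}\\
&\gamma(s,s')=|D_t(s-s')|+o(1)
&&\text{for $s,s'$ at bounded distance from $t$}.\label{local}
\end{align}
Moreover $\sqrt\gamma$ is a metric, because
$2\gamma(s,s')=\Var(uX(s)-uX(s'))$.

Define the boxes
\[
U=\{v\in\R^r:\|v\|_*\le1\},\qquad U_t=\{s\in S:\|s-t\|_*\le1\}.
\]
The factors of $S$ have reach at least $L^2$ for some $L\to\infty$. Applying
(T1) in each block gives a chart $\varphi(v)=t+P_tv+f(v)$ on $LU$, with $f$
normal, $f(0)=0$ and $\sup\|df\|\to0$. It covers all $s\in S$ with
$\|s-t\|_*\le L$. Its Jacobian is $1+o(1)$, so
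\begin{equation}\label{chart}
\|\varphi(v)-t\|_*=(1+o(1))\|v\|_*,\qquad \HH_r(U_t)=(1+o(1))\vol(U).
\end{equation}

\medskip\noindent\emph{Step 2: averaging over the maximizer.}
By \eqref{global} and (T3), $X$ has an almost surely unique maximizer $\tau$.
Put $g(t)=\P(\xi>z,\ \tau\in U_t)$. Since $\tau\in U_t$ exactly when
$t\in U_\tau$, Fubini's theorem and \eqref{chart} give
\begin{equation}\label{average}
\int_Sg\,d\HH_r=\E\big[\HH_r(U_\tau);\,\xi>z\big]
=(1+o(1))\vol(U)\,\P(\xi>z).
\end{equation}
It is therefore enough to prove that, uniformly in $t$,
\begin{equation}\label{goal}
g(t)/\Psi(u)=H\vol(U)\,J(t)\,\E e^{-(z\vee\xi)}+o(1).
\end{equation}
To do so, we let $t$ vary arbitrarily along the sequence and pass to
subsequences freely. In particular, we may assume that
$(P_t^TD_t^TD_tP_t)^{1/2}$ converges to an invertible block diagonal matrix $A$.
Then $J(t)\to\det A$ and $|D_tP_tv|\to|Av|$. Write $W_A(v)=W(Av)$.

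\medskip\noindent\emph{Step 3: conditioning on $X(t)$.}
The field
\[
V(s)=u\{X(s)-\varrho(s,t)X(t)\}-\gamma(s,t)
\]
is independent of $X(t)$. It satisfies the hypotheses of Lemma~\ref{lem:cube},
because
\begin{equation}\label{incr}
\Var(V(s)-V(s'))=2\gamma(s,s')-u^{-2}\{\gamma(s,t)-\gamma(s',t)\}^2 .
\end{equation}
When $X(t)=u+y/u$, the field $u(X-u)$ equals $V_y:=V+y\varrho(\cdot,t)$. Hence
\begin{equation}\label{cond}
\frac{g(t)}{\Psi(u)}=\int_\R e^{-y-y^2/(2u^2)}q(y)\,dy,\qquad
q(y)=\P\Big(\sup_{U_t}V_y=\sup_SV_y>z\Big).
\end{equation}
By (T2), $\E\sup_{U_t}e^{2V}\le C$. For large $u$ we have
$\varrho(\cdot,t)\ge3/4$ on $U_t$, so for $y<0$
\[
q(y)\le\P\Big(\sup_{U_t}V>z+\tfrac34|y|\Big)\le Ce^{-3|y|/2}.
\]
The integrand in \eqref{cond} is thus at most $Ce^{-|y|/2}$ on all of $\R$. It
remains to find the limit of $q(y)$ for fixed $y$.

\medskip\noindent\emph{Step 4: the field near $t$, within $N_t$, and outside
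$N_t$.}

(a) By \eqref{local} and \eqref{incr}, the mean and covariance of
$V\circ\varphi$ converge locally uniformly to those of $W_A$. The increments of
$V\circ\varphi$ have variance at most $C|v-v'|$, so Kolmogorov's criterion gives
tightness. Hence $V\circ\varphi$ converges in law to $W_A$ in the topology of
locally uniform convergence.

(b) Sum Lemma~\ref{lem:cube} over the cubes $t+j+[0,1]^n$, $j\in\mathbb Z^n$,
that meet $N_t$. By \eqref{global},
\[
\E\sup_{s\in N_t,\ \|s-t\|_*>K}e^{V(s)/2}
\le C\sum_{\|j\|>K-\sqrt n}e^{-c|j|}+e^{o(u^2)-cu^2}.
\]
So the supremum of $V_y$ over this set tends to $-\infty$ in probability, as
first $u\to\infty$ and then $K\to\infty$.

(c) Let $\xi'=\sup_{S\setminus N_t}u(X-u)$. Summing (T2) over the same cubes
gives
\[
\E\sup_{N_t}e^{u(X-u)}\le e^{o(u^2)-u^2/2}\to0 .
\]
Therefore $\xi$ and $\xi'$ have the same subsequential limit laws on
$[-\infty,\infty]$. Also
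\[
V_y(s)-u(X(s)-u)=\varrho(s,t)\,\{u^2+y-uX(t)\},
\]
so (C4) shows that $\sup_{S\setminus N_t}V_y=\xi'+o_{\P}(1)$.

(d) Along a subsequence, $(V\circ\varphi,\xi')$ converges in law to
$(W_A,\zeta)$ for some $\zeta$ with values in $[-\infty,\infty]$. We claim that
$\zeta$ is independent of $W_A$. Let $G=\sum_ja_jV(\varphi(v_j))$ be a finite
linear combination with fixed $a_j$ and $v_j$. By (C4),
\[
\Cov(G,uX(s))=u^2\sum_ja_j
\big\{\varrho(\varphi(v_j),s)-\varrho(\varphi(v_j),t)\varrho(t,s)\big\}=o(1)
\]
uniformly in $s\notin N_t$. By (T4), tilting by $e^G$ therefore changes $\xi'$
only by a uniform $o(1)$. So, for every continuous function $\psi$ on
$[-\infty,\infty]$,
\[
\E[e^G\psi(\xi')]=\E e^G\,\{\E\psi(\xi')+o(1)\}.
\]
Since $\E e^{2G}$ is bounded, the factorization passes to the limit. The claim
follows from the uniqueness of Laplace transforms.

\medskip\noindent\emph{Step 5: the limit.}
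For each $K$, the set $\{s\in S:\|s-t\|_*\le K\}$ eventually lies in $N_t$ (take
$s=s'$ in (C4)), and $\varrho(\cdot,t)\to1$ uniformly on it. By Step~4 and
\eqref{chart},
\[
\Big(\sup_{U_t}V_y,\ \sup_{N_t\setminus U_t}V_y,\ \sup_{S\setminus N_t}V_y\Big)
\ \Longrightarrow\
\Big(y+\sup_UW_A,\ y+\sup_{\R^r\setminus U}W_A,\ \zeta\Big).
\]
For the middle coordinate, first restrict to $\|s-t\|_*\le K$, and then let
$K\to\infty$ using (b).

Now $q(y)$ is the probability that the first coordinate on the left exceeds $z$
and is at least as large as the other two. In the limit, a tie between the first
two coordinates forces $\sigma\in\partial(AU)$, which has probability zero by
\eqref{H}. A tie of the first coordinate with $z$ or $\zeta$ has probability
zero for all but countably many $y$. So, for almost every $y$,
\[
q(y)\to\P\big(\sigma\in AU,\ y+\sup W>z\vee\zeta\big).
\]
Insert this in \eqref{cond} and integrate over $y$. Dominated convergence,
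independence and \eqref{H} give
\[
\frac{g(t)}{\Psi(u)}\to
\E\big[e^{\sup W-(z\vee\zeta)};\,\sigma\in AU\big]
=H\vol(U)\det A\;\E e^{-(z\vee\zeta)} .
\]
By (c), $\E e^{-(z\vee\xi)}\to\E e^{-(z\vee\zeta)}$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

Apply Proposition~\ref{prop} to the fixed field, with any sequence $u\to\infty$
and with $N_t=\M$. Conditions (C1) and (C4) are immediate. Condition (C3)
follows from the compactness of $\M$ and the continuity of $\varrho$.

For (C2), continuity bounds $D_t$ and $D_t^{-1}$. If \eqref{ls} were not
uniform, it would fail along triples $(t,s,s')$ converging to some
$(t_0,t_0,t_0)$. This is impossible, because \eqref{ls} holds at $t_0$ and
$|D_tx|/|D_{t_0}x|\to1$ uniformly in $x\ne0$.

Here $\lambda\to0$, so \eqref{key} gives $\P(\xi>0)\to0$. Hence
$\E e^{-(0\vee\xi)}\to1$, and \eqref{key} now gives $\P(\xi>0)\sim\lambda$.
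\qed

\subsection{Proof of Theorem~\ref{thm:gumbel}}

Take any sequence $h\to0$, and put $X=\bar Z_h$ and $u=\beta_h$. By (B1) and
(B2), $I_h$ is bounded away from $0$ and $\infty$. Hence $u/a_h\to1$ and
\[
\frac{u^2}2=r_1\log\frac1h+\log\frac{a_h^{\kappa-1}HI_h}{\sqrt{2\pi}}+o(1),
\qquad\text{so}\qquad
\lambda=Hu^\kappa\Psi(u)\,h^{-r_1}I_h\to1 .
\]

Conditions (C1) and (C2) follow from (B1) and (B2). For (C3), let $\|s-t\|>x$,
and let $\delta\in(0,x/2)$ be small. If $\|s_{(1)}-t_{(1)}\|>\delta$, use (B3).
Otherwise $\|s_{(2)}-t_{(2)}\|>x/2$. Put $w=(s_{(1)},t_{(2)})$ and use the
pseudometric $d=\sqrt{1-\varrho_h}$. By (B5) and (B2),
\[
d(s,t)\ge d(s,w)-d(w,t)\ge c(x)-C\delta^{\alpha_1/2},
\]
with $c(x)>0$ independent of $h$ and $\delta$. This is at least $c(x)/2$ when
$\delta$ is small.

For (C4), note that (B4) gives $u^2Q(e^{\varepsilon u^2})\to0$ for each fixed
$\varepsilon>0$, and hence also when $\varepsilon\to0$ slowly enough. With such
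an $\varepsilon$, take
\[
N_t=\big\{s\in\bar\M_h:\ \|s_{(1)}-t_{(1)}\|\le e^{\varepsilon u^2}+1\big\}.
\]
The covariance bound in (C4) holds by the definition of $Q$. By (T1), a ball of
fixed radius centered on $\M_{h,2}$ contains a part of $\M_{h,2}$ whose volume
is bounded below. Since the total volume is bounded, $\M_{h,2}$ is covered by a
bounded number of unit balls. So $N_t$ is covered by $e^{o(u^2)}$ unit balls.

Thus \eqref{key} holds. Let $\zeta$ be a subsequential limit in law of $\xi$ on
$[-\infty,\infty]$, and put $F(z)=\P(\zeta\le z)$. Then
\[
1-F(z)=\E e^{-(z\vee\zeta)}=\int_z^\infty e^{-x}F(x)\,dx
\]
at the continuity points of $F$, and so at every $z$ by right continuity. It
follows that $F$ is $C^1$, that $F'(z)=e^{-z}F(z)$, and that $F(z)\to1$ as
$z\to\infty$. The only such function is $F(z)=e^{-e^{-z}}$. Hence $\xi$
converges in law to the Gumbel distribution, and so does
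$a_h(\sup Z_h-\beta_h)=(a_h/u)\,\xi$. \qed

\subsection{Proofs of the corollaries}

For a field of $\chi$-type, $W$ is the sum of the corresponding field on $\R^m$
and $p-1$ independent processes $\sqrt2\,G v-v^2$, one for each remaining
coordinate, with $G$ standard normal. The constant $H$ factorizes accordingly.
For one such process, $\sigma=G/\sqrt2$ and $\sup W=G^2/2$, so \eqref{H} gives
the factor $\pi^{-1/2}$. The block $I_p/\sqrt2$ contributes $2^{-(p-1)/2}$ to
$J$. Therefore
\[
H\int J\,d\HH_r=(2\pi)^{-(p-1)/2}H_{m,\alpha}\,I(Y),\qquad
\kappa=2m/\alpha+p-1,
\]
and Corollary~\ref{cor:tail} follows from Theorem~\ref{thm:tail}.

In Corollary~\ref{cor:gumbel}, $v^T\mathbf X_h(s)$ has variance $1$ for every
unit vector $v$, so $\mathbf X_h(s)$ has identity covariance. Hence
$\varrho_h((s,v),(s,v'))=1-\|v-v'\|^2/2$. This gives (B5), and
Theorem~\ref{thm:gumbel} applies. \qed

\section{Appendix}\label{sec:app}

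\subsection{Factors with boundary}\label{sec:bdry}

All the results remain true if factors that do not depend on $h$ have a
boundary, as they must when $r_i=e_i$. More precisely, such a factor $\M_i$ may
be any compact subset of positive volume of an $r_i$-dimensional $C^1$
submanifold $\mathcal N_i$, provided that its boundary $\partial\M_i$ in
$\mathcal N_i$ has volume zero. This includes compact $C^1$ manifolds with
boundary, and cubes.

Only Proposition~\ref{prop} needs comment. By compactness, the dilated
$\mathcal N_i$ has charts as in Step~1, uniformly at the points of the dilated
$\M_i$, for some $L\to\infty$. We may take $L=o(u^{2/\alpha_i})$. Let $\Sigma$
be the set of $t\in S$ such that, for some $i$, the block $t_{(i)}$ is within
$2L$ of the dilated $\partial\M_i$. For $t\notin\Sigma$ the chart stays in $S$,
so \eqref{chart} and \eqref{goal} hold uniformly as before.

The volume of the $\delta$-neighborhood of $\partial\M_i$ in $\mathcal N_i$
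tends to $0$ with $\delta$. Comparing volumes, a maximal subset of $\Sigma$ with
mutual $\|\cdot\|_*$-distances greater than $1$ has $o(\HH_r(S))$ points. So
$\Sigma$ is covered by $o(\HH_r(S))$ boxes $U_t$. For every $t\in S$ we still
have $\HH_r(U_t)\le C$, and also $g(t)\le C\Psi(u)$, since Step~3 uses no chart.
Consequently
\[
\Psi(u)\,\HH_r(\Sigma)=o(\lambda),\qquad
\int_\Sigma g\,d\HH_r=o(\lambda),\qquad
\P(\xi>z,\ \tau\in\Sigma)=o(\lambda).
\]
Thus $\Sigma$ adds only $o(\lambda)$ to the terms of \eqref{average}, and
\eqref{key} follows.

\subsection{Two counterexamples}\label{sec:ex}

Let $X_1,X_2$ be independent centered Gaussian fields on $\R^2$ with covariance
$e^{-\|s-s'\|^2}$.

\medskip\noindent\emph{Condition (B5) cannot be dropped.}
On $\mathbb S^1\times\mathbb S^1$ define
\[
Z_h^{(j)}(s,e^{i\theta})=X_1(s/h)\cos j\theta+X_2(s/h)\sin j\theta,
\qquad j=1,2 .
\]
Both families satisfy assumptions (B1)--(B4) of \cite{Qiao}, with
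$\alpha_1=\alpha_2=2$, $D=\diag(I_2,\,jI_2/\sqrt2)$ and $Q(x)\le e^{-x^2}$. They
have the same supremum. But $I_h$ is twice as large for $j=2$ as for $j=1$, so
the two values of $a_h\beta_h$ differ by $\log2$. Hence \eqref{gumbel} cannot
hold for both.

\medskip\noindent\emph{Condition (B1) does not control a boundary that varies
with $h$.}
Let $\M_{h,2}$ be a point, let $\M_{h,1}\subset\R^2$ be the closed
$h^3$-neighborhood of a segment of length $h^{-3}$, and let
$Z_h(s)=X_1(s/h)$. These sets are convex, so their reach is infinite, and their
areas tend to $2$. The formula gives $\beta_h\sim\sqrt{4\log(1/h)}$. However,
the rescaled set contains a segment of length $h^{-4}$, on which the maximum of
$X_1$ is already asymptotic to $\sqrt{8\log(1/h)}$ in probability.

\end{document}
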